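\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{coro}[propo]{Corollary}
\newtheorem{thm}[propo]{Theorem}

\def\reals{{\mathbb R}}
\def\prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\htheta{\widehat{\theta}}
\def\hmu{\widehat{\mu}}
\def\normal{{\sf N}}
\def\id{{\rm I}}
\def\cV{{\cal V}}
\def\cT{{\cal T}}
\def\cL{{\cal L}}
\def\tO{\widetilde{O}}

\title{Private Sparse Regression with Heavy Tails:\\ Nearly Linear Sample Size in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study differentially private estimation of an $s$-sparse vector in $\reals^p$ from $n$ observations that have only a few finite moments. The two main examples are the coefficients of a linear model with a heavy-tailed design and the mean of a distribution with bounded covariance.

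For the mean, a sample size nearly linear in $s$ is known to suffice if exponential running time is allowed. The known polynomial-time methods, for either problem, need at least order $s^{3/2}$ observations. We close this gap for $(\eps,\delta)$-differential privacy. Our estimator runs in time $O(np)$ and, when the gradients of the loss have $q\ge2$ bounded moments in every direction, has error $\sqrt{s/n}+(s/(n\eps))^{1-1/q}$ up to logarithmic factors. We show that this rate is minimax optimal up to such factors.

The estimator selects coordinates one at a time and charges each record only for the squares of its entries on the coordinates that are actually selected.
\end{abstract}

\section{Introduction}

We observe $n$ i.i.d. records $(X_i,Y_i)\in\reals^p\times\reals$ from the linear model
\begin{equation}\label{eq:model}
Y_i=\<\theta_0,X_i\>+W_i\,,\qquad \E(X_iW_i)=0\,.
\end{equation}
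The vector $\theta_0$ has at most $s$ non-zero entries, and $p$ can be much larger than $n$. Neither the design nor the noise is assumed to be bounded or sub-gaussian. We only require that, for some $q\ge2$ and every unit vector $v$,
\begin{equation}\label{eq:moments}
\kappa^{-1}\le\E\<v,X_i\>^2\le1\,,\qquad
\big(\E|\<v,X_i\>|^{2q}\big)^{1/q}\le K\,,\qquad
\big(\E|W_i\<v,X_i\>|^q\big)^{1/q}\le\sigma\,,
\end{equation}
where $\kappa,K\ge1$. For $q=2$ this covers well-conditioned designs with four moments and independent centered noise with two. We also consider sparse mean estimation, where the records are i.i.d. vectors $X_i$ with
\begin{equation}\label{eq:mean}
\E X_i=\theta_0\,,\qquad \big(\E|\<v,X_i-\theta_0\>|^q\big)^{1/q}\le\sigma\,.
\end{equation}
For $q=2$, this says that the covariance is at most $\sigma^2\id$.

The goal is to estimate $\theta_0$ while protecting the individual records. A randomized estimator $\htheta$ is \emph{$(\eps,\delta)$-differentially private} \cite{DMNS,DR} if, for any two data sets $D,D'$ that differ in one record and any measurable set $E$,
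\begin{equation}\label{eq:dp}
\prob\big(\htheta(D)\in E\big)\le e^{\eps}\,\prob\big(\htheta(D')\in E\big)+\delta\,.
\end{equation}
This is required of all data sets, whether or not they follow the model.

The cost of privacy is well understood for sparse problems with light tails \cite{CWZ}, and for dense mean estimation with heavy tails \cite{KSU,Nar}. In both cases, efficient estimators need a sample size nearly linear in the number of non-zero parameters. Here we treat sparsity and heavy tails together.

\subsection{Main idea and summary of results}

Take $q=2$ and $\sigma=1$, and let $\alpha$ be the target $\ell_2$ error. Georgiev and Hopkins \cite{GH} estimate a sparse mean from $\tO(s/(\alpha^2\eps))$ records, even with $\delta=0$, by a mechanism that takes exponential time. They ask how many samples polynomial-time private estimators need. Hu, Ni, Xiao and Wang \cite{HNXW} give polynomial-time estimators for heavy-tailed data. Their squared error is $\tO(s^2/(n\eps))$ in a linear model with fourth moments, and $\tO(s^{3/2}/(n\eps))$ for smooth, strongly convex risks whose gradients have entries of bounded second moment. To our knowledge, the latter is the best polynomial-time guarantee available for \eqref{eq:moments} or \eqref{eq:mean}. Other recent work concerns least absolute deviation regression \cite{LMZZ}, exact support recovery \cite{GC}, and sparse means of isotropic Gaussians with $\delta=0$ \cite{Pure}.

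One might suspect that the gap is inherent. Under variants of the planted clique conjecture, efficient sparse mean estimation becomes more expensive when it must tolerate outliers \cite{BB}, or be private with exponentially small failure probability \cite{GH}. We are led to ask:
\begin{quote}
\emph{Can a polynomial-time private estimator work with a sample size nearly linear in $s$, under moment assumptions alone?}
\end{quote}

The source of the exponent $3/2$ is easy to describe. Existing methods clip each entry of each gradient to $[-B,B]$, and then privately select about $s$ large coordinates of the average. Clipping can bias every coordinate by order $1/B$, so one needs $B\approx\sqrt s/\alpha$. Composition over $s$ selections requires noise of size $B\sqrt s/(n\eps)$ on each coordinate. This is below $\alpha/\sqrt s$ only if $n\gtrsim s^{3/2}/(\alpha^2\eps)$.

That calculation charges each record $B^2$ at each of the $s$ selections. However, the squared entries of a typical record on $s$ coordinates add up to about $s$, which is less than a single such charge. We therefore give each record a total budget $B^2$. When a coordinate is selected, the record pays the square of its entry on that coordinate, and it is removed once it exceeds the budget. We prove that noise of size $B\log(1/\delta)/(n\eps)$ is then enough, regardless of the number of selections. This leads to the following results.

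\begin{description}
\item[Linear regression and mean estimation.] Under either \eqref{eq:moments} or \eqref{eq:mean}, an $(\eps,\delta)$-private estimator that uses $O(np)$ arithmetic operations achieves, with high probability,
\begin{equation}\label{eq:rate}
\|\htheta-\theta_0\|_2=\tO\bigg(\sigma\sqrt{\frac sn}+\sigma\Big(\frac{s}{n\eps}\Big)^{1-1/q}\bigg)\,,
\end{equation}
once $n$ exceeds $s/\eps$ by logarithmic factors (Corollary~\ref{cor:main}). For $q=2$, the sample size drops from $s^{3/2}/(\alpha^2\eps)$ to $s/(\alpha^2\eps)$.
\item[General risks.] The same bound holds for any smooth, strongly convex risk with a sparse minimizer, under a moment condition on the gradients (Theorem~\ref{thm:main}).
\item[Optimality.] For $\delta\le\eps/\sqrt s$, no private estimator, efficient or not, improves on \eqref{eq:rate} by more than logarithmic factors (Section~\ref{sec:minimax}).
\end{description}

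Removing a record after it has influenced the output is an established device. Gupta et al.\ \cite{GLMRT} used it with the exponential mechanism for set cover, and related ideas appear in \cite{KMS,CL}. The analysis of \cite{GLMRT} concerns non-negative scores and adds up their values. In our problem, a budget on the sum of absolute values would again give $s^{3/2}$. The individual filters of \cite{FZ} do add up squares, but they charge a record its worst-case privacy loss at each step, which for a selection step is governed by its largest entries. Lemma~\ref{lem:composition} combines the two features that we need: it charges squares of signed scores, and only at the selected coordinates.

The removals depend on the data, and they can bias a single coordinate by much more than $\alpha/\sqrt s$. We bound this bias in $\ell_2$ norm over small sets of coordinates, uniformly in the set, as was done for the debiased Lasso in \cite{JM}. The outer iteration is the private hard thresholding method of \cite{CWZ}, with the enlarged sparsity level of \cite{JTK}.

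Our results have three limitations. They use moment bounds along all sparse directions, while the $s^{3/2}$ bound of \cite{HNXW} uses them only along the axes. They require $\delta>0$, with $\log(1/\delta)$ multiplying $s$. Finally, the estimator takes as input the parameters $s,q,\sigma,K,\kappa$ and a bound $R\ge\|\theta_0\|_2$.

\subsection{Definitions and notation}

We write $[m]=\{1,\dots,m\}$, and $\|\cdot\|$ for the Euclidean norm. For $x\in\reals^p$ and $T\subseteq[p]$, the vector $x_T$ agrees with $x$ on $T$ and vanishes elsewhere. A vector is $k$-sparse if it has at most $k$ non-zero entries, and $\cV_k$ is the set of $k$-sparse unit vectors. Note that $\|v\|_1\le\sqrt k$ for $v\in\cV_k$. For a real random variable $Z$, we let $\|Z\|_{L^q}=(\E|Z|^q)^{1/q}$ and $Z_+=\max(Z,0)$.

Throughout, $\eps\in(0,1]$, $\delta\in(0,1)$, and
\[
L\equiv\log(4/\delta)\ge1\,.
\]
The notation $\tO(\cdot)$ hides constants that depend on $K,\kappa$, and powers of logarithms of $n$, $p$, $1/\delta$, $2+R/\sigma$ and the inverse failure probability. Running times count real arithmetic operations, evaluations of elementary functions, and draws of uniform or Gaussian variables. The standard results that we use are stated in Appendix~\ref{app:facts}.

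\section{Hard thresholding with a budget for each record}

Suppose that we have private vectors $g_1,\dots,g_m\in\reals^p$ and a public vector $\theta$. We want to approximate the $k$ largest entries of $\theta+\E g_1$. The procedure in Table~\ref{tab:step} chooses coordinates one after another with the exponential mechanism \cite{MT}, as in the peeling method of \cite{DSZ}. It differs from peeling in the removal rule of Step 2(c) and in the noise level $\nu$, which has no factor $\sqrt k$.

\begin{table}[t]
\caption{One step of private hard thresholding with budgets.}\label{tab:step}
\smallskip\hrule\smallskip
\noindent{\bf Input:} Vectors $g_1,\dots,g_m$, public vector $\theta$, integer $k\le p$, clipping level $B>0$.\\
{\bf Output:} A $k$-sparse vector $\theta^+$.
\begin{enumerate}
\item Let $h_i$ be $g_i$ with each entry clipped to $[-B,B]$. Set $I_0=[m]$ and $\nu=24BL/(m\eps)$.
\item For $t=1,\dots,k$:
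\begin{enumerate}
\item Let $z^t=\theta+\frac1m\sum_{i\in I_{t-1}}h_i$.
\item Draw $j_t$ from $[p]\setminus\{j_1,\dots,j_{t-1}\}$, giving $j$ probability proportional to $\exp(|z^t_j|/\nu)$.
\item Let $I_t=\big\{i\in[m]:\ h_{i,j_1}^2+\dots+h_{i,j_t}^2\le B^2\big\}$.
\end{enumerate}
\item With $T=\{j_1,\dots,j_k\}$ and $\zeta\sim\normal(0,\id_p)$, return
$\theta^+=\big(\theta+\frac1m\sum_{i\in I_k}h_i+\nu\zeta\big)_T$.
\end{enumerate}
\hrule
\end{table}

Each record is removed at most once, and its removal updates $z^t$ in $O(p)$ operations. The rest of each round takes $O(p+m)$ operations. For $k\le m$ the total is therefore $O(mp)$.

\begin{propo}\label{pro:privacy}
For any fixed $\theta,k,B$, the map $(g_1,\dots,g_m)\mapsto\theta^+$ of Table~\ref{tab:step} is $(\eps,\delta)$-differentially private.
\end{propo}

The proof is in Section~\ref{proof:privacy}. Observe that a record can have entries of size $B$ on many coordinates, and so affect all $k$ selection probabilities, without ever paying for them. The proof shows that this is unlikely to continue for long if those coordinates carry much probability.

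The next theorem bounds the error of one step. It is proved in Section~\ref{proof:step}.

\begin{thm}\label{thm:step}
Let $g_1,\dots,g_m$ be i.i.d., with $\|\<v,g_1\>\|_{L^q}\le a$ for all $v\in\cV_k$, where $q\ge2$ and $a>0$. Let $u\ge\log(8p^2)$, and suppose that
\begin{equation}\label{eq:eta}
\eta\equiv\frac{kLu}{m\eps}\le1\,.
\end{equation}
Run Table~\ref{tab:step} with $B=a\sqrt k\,\eta^{-1/q}$, and define
\[
z\equiv\theta+\E g_1\,,\qquad \rho\equiv a\sqrt{ku/m}+a\,\eta^{1-1/q}\,.
\]
Then, with probability at least $1-8p^2e^{-u}$, every $s$-sparse vector $\theta_0$ with $2s\le k$ satisfies
\begin{equation}\label{eq:step}
\|\theta^+-\theta_0\|\le\Big(1+\sqrt{\frac{s}{k-s}}\Big)\|z-\theta_0\|+C_0\,\rho\log(2k)\,,
\end{equation}
where $C_0$ is an absolute constant. If $k=p$, the bound holds for every $\theta_0$, with the factor in parentheses replaced by one.
\end{thm}

\section{Constructing the estimator}

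Let $\omega_1,\dots,\omega_n$ be i.i.d. records, and let $g(\theta;\omega)\in\reals^p$ be a known function. It should be thought of as the negative gradient of a loss. We work under the following condition.

\begin{description}
\item[{\sc Assumption} ${\rm G}(q,\sigma,K,\kappa)$.] Here $q\ge2$, $\sigma>0$ and $K,\kappa\ge1$. For all $\theta\in\reals^p$ and all unit vectors $v$,
\begin{align}
\|\theta+\E g(\theta;\omega_1)-\theta_0\|&\le(1-1/\kappa)\,\|\theta-\theta_0\|\,,\label{eq:contract}\\
\|\<v,g(\theta;\omega_1)\>\|_{L^q}&\le\sigma+K\|\theta-\theta_0\|\,.\label{eq:gradmom}
\end{align}
\end{description}

Condition \eqref{eq:contract} holds if $\E g=-\nabla F$ for a twice differentiable risk $F$ that is minimized at $\theta_0$ and satisfies $\kappa^{-1}\id\preceq\nabla^2F\preceq\id$. The proof uses the assumption only for $k$-sparse $\theta$ and $v$, with $k$ as below.

Given a failure probability $\beta\in(0,1)$, set
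\[
k=\min\{p,\lceil17\kappa^2s\rceil\}\,,\quad
J=\Big\lceil2\kappa\log\Big(2+\frac{R\sqrt n}{\sigma}\Big)\Big\rceil\,,\quad
m=\Big\lfloor\frac nJ\Big\rfloor\,,\quad
u=\log\frac{8p^2J}{\beta}\,,
\]
and let $\eta=kLu/(m\eps)$. Form $J$ disjoint batches of $m$ records, and start from $\theta^0=0$. For $r=0,\dots,J-1$, obtain $\theta^{r+1}$ by running Table~\ref{tab:step} on the vectors $g(\theta^r;\omega_i)$ of batch $r+1$, with public vector $\theta^r$ and clipping level
\begin{equation}\label{eq:schedule}
B_r=a_r\sqrt k\,\eta^{-1/q}\,,\qquad a_r=2\sigma+KR\Big(1-\frac1{2\kappa}\Big)^r\,.
\end{equation}
The estimator is $\htheta=\theta^J$.

\begin{thm}\label{thm:main}
The estimator $\htheta$ is $(\eps,\delta)$-differentially private. Suppose further that $\theta_0$ is $s$-sparse, that $\|\theta_0\|\le R$, and that Assumption ${\rm G}(q,\sigma,K,\kappa)$ holds. There is a constant $C=C(K,\kappa)$ such that, if
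\begin{equation}\label{eq:samplesize}
n\ge C\,\frac{s}{\eps}\,JuL\log^2(2s)\,,
\end{equation}
then with probability at least $1-\beta$,
\begin{equation}\label{eq:main}
\|\htheta-\theta_0\|\le C\sigma\log(2s)\bigg\{\sqrt{\frac{sJu}{n}}+\Big(\frac{sJuL}{n\eps}\Big)^{1-1/q}\bigg\}\,.
\end{equation}
In this case $\htheta$ is computed with at most $n$ evaluations of $g$ and $O(np)$ further operations.
\end{thm}

See Section~\ref{proof:main} for the proof. Since $J$, $u$ and $L$ are logarithmic, \eqref{eq:main} is the rate announced in \eqref{eq:rate}.

\section{Heavy-tailed designs and heavy-tailed means}

\begin{coro}\label{cor:main}
Let $\theta_0$ be $s$-sparse with $\|\theta_0\|\le R$. Consider either the linear model \eqref{eq:model}--\eqref{eq:moments}, or the mean model \eqref{eq:mean} with $K=\kappa=1$. Under condition \eqref{eq:samplesize}, there is an $(\eps,\delta)$-differentially private estimator that uses $O(np)$ operations and satisfies \eqref{eq:main} with probability at least $1-\beta$.
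\end{coro}

\begin{proof}
For the linear model, take $g(\theta;X,Y)=X(Y-\<\theta,X\>)=XW+X\<X,\theta_0-\theta\>$. With $\Sigma=\E(XX^{\sf T})$ we have $\theta+\E g-\theta_0=(\id-\Sigma)(\theta-\theta_0)$, which gives \eqref{eq:contract}. By the Cauchy--Schwarz inequality,
\[
\|\<v,g\>\|_{L^q}\le\sigma+\|\<v,X\>\|_{L^{2q}}\|\<X,\theta_0-\theta\>\|_{L^{2q}}\le\sigma+K\|\theta-\theta_0\|\,.
\]
For the mean model, take $g(\theta;X)=X-\theta$. The left side of \eqref{eq:contract} vanishes, and \eqref{eq:gradmom} is the triangle inequality. In both cases $g$ is evaluated in $O(p)$ operations.
\end{proof}

For $q=2$, the second term of \eqref{eq:main} dominates, and $\|\htheta-\theta_0\|^2=\tO(\sigma^2s/(n\eps))$.

\subsection{Minimax optimality of the rate}\label{sec:minimax}

The first term in \eqref{eq:rate} is unavoidable even for Gaussian data without privacy; see for instance \cite{RWY}. The next theorem shows that the second term is unavoidable too. For means, a bound of this form is due to Narayanan \cite{Nar}. In Section~\ref{proof:lower} we give a short proof that also covers regression. It combines the score attack of \cite{Score} with the rescaled mixtures used in \cite{BD,Nar}.

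\begin{thm}\label{thm:lower}
Let $q\ge2$, $s\le p$, $R\ge\sigma$ and $\delta\le\eps/\sqrt s$. Every $(\eps,\delta)$-differentially private estimator satisfies
\[
\sup\,\E\|\htheta-\theta_0\|^2\ge c_q\,\sigma^2\min\Big\{1,\frac{s}{n\eps}\Big\}^{2-2/q}\,,
\]
where $c_q>0$ depends only on $q$. The supremum is over models \eqref{eq:model} with $X_i\sim\normal(0,\id_p)$, noise satisfying the last condition in \eqref{eq:moments}, and $s$-sparse $\theta_0$ of norm at most $R$. The same bound holds for the mean model \eqref{eq:mean}.
\end{thm}

To compare the two bounds in the same loss, take $\beta=\sigma^2/(2nR^2)$ and project our estimator onto the ball of radius $R$. The failure event then adds at most $2\sigma^2/n$ to the mean squared error. Hence, in the range \eqref{eq:samplesize}, the estimator is minimax optimal up to logarithmic factors. For regression, this refers to the class \eqref{eq:moments} with $K$ large enough to include the Gaussian design. That class allows the law of the noise to depend on $X_i$, and the lower bound uses this freedom.

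\section{Proofs}

\subsection{Proof of Proposition~\ref{pro:privacy}}\label{proof:privacy}

We first prove a composition bound in which the number of rounds does not appear.

\begin{lemma}\label{lem:composition}
Let $P$ and $Q$ be two laws on finite-valued sequences $(j_1,\dots,j_k)$, with the same support. Denote by $P_t$ and $Q_t$ the conditional laws of $j_t$ given $j_1,\dots,j_{t-1}$. Suppose that $P_t(j)\propto Q_t(j)e^{d_t(j)}$, where the function $d_t$ may depend on $j_1,\dots,j_{t-1}$. Suppose also that, for some $0<b\le1/4$, every sequence in the support satisfies
\begin{equation}\label{eq:pathwise}
\sum_{t=1}^kd_t(j_t)^2\le b^2\,.
\end{equation}
Then $P(E)\le e^{y}Q(E)+2e^{-y/(4b)}$ for every event $E$ and every $y>0$.
\end{lemma}

\begin{proof}
Write $\E_t$ for expectation with respect to $P_t$. Since $Q_t$ sums to one, we have $P_t(j)/Q_t(j)=e^{d_t(j)}\,\E_te^{-d_t}$. The log-likelihood ratio of the whole sequence is therefore
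\[
\cL\equiv\log\frac{P}{Q}=\sum_{t=1}^k\big\{d_t(j_t)+\log\E_te^{-d_t}\big\}\,.
\]
Let $\lambda=1/(4b)\ge1$ and $x_t=\lambda d_t$. Any possible value of $j_t$ extends to a sequence in the support, so \eqref{eq:pathwise} gives $|x_t|\le1/4$. For $|x|\le1/4$,
\begin{equation}\label{eq:elementary}
e^{-x}\le1-x+x^2\,,\qquad e^{x-3x^2}\le1+x-x^2\,.
\end{equation}
The first inequality is standard. For the second, note that $\log(1+x-x^2)-x+3x^2$ vanishes at zero, and that its derivative $x(3+7x-6x^2)/(1+x-x^2)$ has the sign of $x$ on this interval.

Let $w_t=\E_t(x_t-x_t^2)$. Jensen's inequality gives $(\E_te^{-d_t})^\lambda\le\E_te^{-x_t}$. Together with \eqref{eq:elementary}, this yields
\[
\E_t\big(e^{x_t-3x_t^2}\big)\,\big(\E_te^{-d_t}\big)^\lambda\le(1+w_t)(1-w_t)\le1\,.
\]
Taking conditional expectations for $t=k,\dots,1$ in turn, we obtain
\[
\E_P\exp\Big(\lambda\cL-3\sum_{t=1}^kx_t(j_t)^2\Big)\le1\,.
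\]
The sum is at most $1/16$ by \eqref{eq:pathwise}. Hence $\E_Pe^{\lambda\cL}\le e^{3/16}\le2$, and $P(\cL>y)\le2e^{-\lambda y}$. The claim follows because $P(E)\le e^yQ(E)+P(\cL>y)$.
\end{proof}

Consider two inputs that differ in one record, say the first, with clipped vectors $h_1$ and $h_1'$. Let $P$ and $Q$ be the corresponding laws of $(j_1,\dots,j_k)$. Both give positive probability to every sequence of distinct coordinates.

Fix such a sequence. Whether $i\in I_{t-1}$ depends only on $h_i$ and $j_1,\dots,j_{t-1}$. Consequently, the records $i\ne1$ contribute equally to the score vectors $z^t$ and $z'^{\,t}$ of the two inputs. Let $\chi_t$ and $\chi_t'$ be the indicators of $1\in I_{t-1}$ for the two inputs. Then $P_t\propto Q_te^{d_t}$, where
\[
d_t(j)=\frac{|z^t_j|-|z'^{\,t}_j|}{\nu}\,,\qquad
|d_t(j)|\le\frac{\chi_t|h_{1,j}|+\chi'_t|h'_{1,j}|}{m\nu}\,.
\]
Let $t_*$ be the last round with $\chi_{t_*}=1$. The terms $h_{1,j_t}^2$ with $t<t_*$ add up to at most $B^2$ by the removal rule. The term with $t=t_*$ is at most $B^2$ by clipping. Thus $\sum_t\chi_th_{1,j_t}^2\le2B^2$, and likewise for $h_1'$. By the triangle inequality,
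\[
\Big(\sum_{t=1}^kd_t(j_t)^2\Big)^{1/2}\le\frac{2\sqrt2\,B}{m\nu}\le\frac{\eps}{8L}\,.
\]
We apply Lemma~\ref{lem:composition} with $b=\eps/(8L)$ and $y=\eps/2$. Since $2e^{-L}=\delta/2$, the sequence $(j_1,\dots,j_k)$ is $(\eps/2,\delta/2)$-private.

For fixed $T$, Step 3 adds Gaussian noise to $\theta_T+m^{-1}\sum_ih_{i,T}\,{\mathbb I}(\|h_{i,T}\|\le B)$. Changing one record moves this vector by at most $2B/m$. Fact (F1), with $c=6L$, shows that Step 3 is $(\eps/2,\delta/2)$-private. The proposition follows from (F2).

\subsection{Proof of Theorem~\ref{thm:step}}\label{proof:step}

Let $\tau=a\eta^{-1/q}$. We will repeatedly use the relations
\begin{equation}\label{eq:relations}
B=\tau\sqrt k\,,\qquad a^q=\eta\tau^q\,,\qquad ku/m\le\eta\,,\qquad\rho=a\sqrt{ku/m}+\tau\eta\,.
\end{equation}
Since $q\ge2$, every entry has $\E h_{i,j}^2\le a^2$ and
\begin{equation}\label{eq:clipbias}
\E|g_{i,j}-h_{i,j}|=\E(|g_{i,j}|-B)_+\le\frac{a^q}{B^{q-1}}\le\frac{\tau\eta}{\sqrt k}\,.
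\end{equation}

The first lemma shows that few records can be removed, whichever coordinates are selected, and that no small set of records has a large sum in a sparse direction. The contraction argument in part (c) is of the kind used for trimmed means in \cite{LM}.

\begin{lemma}\label{lem:data}
With probability at least $1-5pe^{-u}$, the following hold together.
\begin{enumerate}
\item[(a)] $\sqrt k\,\big\|m^{-1}\sum_{i=1}^mh_i-\E g_1\big\|_\infty\le3\rho$.
\item[(b)] For every $T\subseteq[p]$ with $|T|=k$, at most $3\eta m$ records have $\|h_{i,T}\|>B$.
\item[(c)] For every $O\subseteq[m]$ with $|O|\le3\eta m$ and every $v\in\cV_k$, we have $m^{-1}\sum_{i\in O}|\<v,h_i\>|\le13\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F3) and a union bound, with probability at least $1-2pe^{-u}$ every coordinate of $m^{-1}\sum_ih_i$ is within $a\sqrt{2u/m}+4Bu/(3m)$ of its mean. We add the bias \eqref{eq:clipbias} and multiply by $\sqrt k$. By \eqref{eq:relations}, the result is at most $\sqrt2\,a\sqrt{ku/m}+(7/3)\tau\eta\le3\rho$.

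(b) For fixed $T$, Jensen's inequality gives $\E\|h_{i,T}\|^q\le k^{q/2-1}\sum_{j\in T}\E|g_{i,j}|^q\le k^{q/2}a^q$. Hence $\prob(\|h_{i,T}\|>B)\le\eta$. The number $N_T$ of such records satisfies $\E e^{N_T}\le e^{(e-1)\eta m}$, and so
\[
\prob(N_T>3\eta m)\le e^{-\eta m}\le e^{-ku}\,.
\]
The union over all $T$ has probability at most $(pe^{-u})^k\le pe^{-u}$.

(c) Let $\varphi(x)=(|x|-\tau)_+$, which is $1$-Lipschitz and vanishes at zero. For $v\in\cV_k$, Eq.~\eqref{eq:clipbias} gives
\[
\E\varphi(\<v,h_i\>)\le\E\varphi(\<v,g_i\>)+\|v\|_1\frac{\tau\eta}{\sqrt k}\le\frac{a^q}{\tau^{q-1}}+\tau\eta=2\tau\eta\,.
\]
Define
\[
Z=\sup_{v\in\cV_k}\Big|\sum_{i=1}^m\big\{\varphi(\<v,h_i\>)-\E\varphi(\<v,h_i\>)\big\}\Big|\,.
\]
Let $\xi_1,\dots,\xi_m$ be independent random signs, and let $0<w\le1/B$. By (F4) and the bound $\|v\|_1\le\sqrt k$,
\[
\E\exp\Big(\frac{wZ}{4\sqrt k}\Big)\le\E\exp\Big(w\Big\|\sum_{i=1}^m\xi_ih_i\Big\|_\infty\Big)\le2\sum_{j=1}^p\big(\E\cosh(wh_{1,j})\big)^m\le2p\,e^{mw^2a^2}\,.
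\]
The last step uses $\cosh x\le1+x^2$ for $|x|\le1$. By Markov's inequality, $Z\le4\sqrt k\,(u/w+mwa^2)$ with probability at least $1-2pe^{-u}$. The choice $w=\min\{1/B,\sqrt{u/m}/a\}$ gives
\[
Z/m\le4\tau ku/m+8a\sqrt{ku/m}\le8\rho\,.
\]
Finally, $|x|\le\tau+\varphi(x)$ and $\varphi\ge0$. Therefore
\[
\frac1m\sum_{i\in O}|\<v,h_i\>|\le\frac{\tau|O|}{m}+\frac1m\sum_{i=1}^m\varphi(\<v,h_i\>)\le3\tau\eta+2\tau\eta+8\rho\le13\rho\,.\qedhere
\]
\end{proof}

Part (c) concerns one set of records. The procedure removes a different set in each round, but these sets are nested. The next lemma shows that this costs only a logarithm. It is deterministic, and is proved in Appendix~\ref{app:nested}.

\begin{lemma}\label{lem:nested}
Suppose that $\sum_{i\in O}|\<v,h_i\>|\le A$ for all $v\in\cV_k$. Let $O_1\subseteq\dots\subseteq O_k\subseteq O$, let $\cT\subseteq[k]$, and let $(c_t)_{t\in\cT}$ be distinct coordinates. Then
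\[
\bigg\{\sum_{t\in\cT}\Big(\sum_{i\in O_t}h_{i,c_t}\Big)^2\bigg\}^{1/2}\le\sqrt2\,\big(\lceil\log_2k\rceil+1\big)A\,.
\]
\end{lemma}

We next control the randomness of the procedure. In any round, an available coordinate whose score $|z^t_j|$ is more than $\nu u$ below the best available score has probability at most $e^{-u}$. So, with probability at least $1-kpe^{-u}$,
\begin{equation}\label{eq:selection}
|z^t_j|\le|z^t_{j_t}|+\nu u\qquad\text{for all }t\in[k]\text{ and }j\notin T\,.
\end{equation}
Since $\zeta$ is independent of $T$ and $u\ge2$, with probability at least $1-2ke^{-u}$ we also have $|\zeta_j|\le\sqrt{2u}\le u$ for all $j\in T$. We work on the intersection of these two events and the event of Lemma~\ref{lem:data}. It has probability at least $1-8p^2e^{-u}$. Note that
\begin{equation}\label{eq:noise}
\nu u\sqrt k=\frac{24\tau kLu}{m\eps}=24\tau\eta\le24\rho\,.
\end{equation}

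Let $O_t=[m]\setminus I_{t-1}$ and $O=[m]\setminus I_k$. These sets are nested, and $|O|\le3\eta m$ by part (b). We have
\[
z^t-z=\Big(\frac1m\sum_{i=1}^mh_i-\E g_1\Big)-\frac1m\sum_{i\in O_t}h_i\,.
\]
Parts (a) and (c) and Lemma~\ref{lem:nested} now show that, for every $\cT\subseteq[k]$ and all distinct coordinates $(c_t)_{t\in\cT}$,
\begin{equation}\label{eq:Delta}
\Big\{\sum_{t\in\cT}(z^t_{c_t}-z_{c_t})^2\Big\}^{1/2}\le\Delta\equiv3\rho+13\sqrt2\,\big(\lceil\log_2k\rceil+1\big)\rho\,.
\end{equation}
The same decomposition with $O$ in place of $O_t$, together with (a), (c) and \eqref{eq:noise}, gives
\begin{equation}\label{eq:onT}
\|\theta^+-z_T\|\le3\rho+13\rho+24\rho=40\rho\,.
\end{equation}
If $k=p$, then $z_T=z$ and the proof is complete.

It remains to bound the effect of the coordinates that were missed. Let $S$ be the support of $\theta_0$ and $M=S\setminus T$. Then $|M|\le s\le k-s\le|T\setminus S|$. Let $F$ consist of the $|M|$ elements of $T\setminus S$ with the smallest values of $|z_j|$. Because $\theta_0$ vanishes outside $S$,
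\begin{equation}\label{eq:F}
\|z_F\|^2\le\frac{s}{k-s}\|z_{T\setminus S}\|^2\le\frac{s}{k-s}\|z-\theta_0\|^2\,.
\end{equation}
Let $\cT=\{t:j_t\in F\}$, and let $t\mapsto c_t$ be any bijection from $\cT$ to $M$. By \eqref{eq:selection}, for each $t\in\cT$,
\[
|z_{c_t}|\le|z_{j_t}|+|z^t_{j_t}-z_{j_t}|+|z^t_{c_t}-z_{c_t}|+\nu u\,.
\]
We take $\ell_2$ norms over $\cT$, apply \eqref{eq:Delta} to both $(j_t)$ and $(c_t)$, and use \eqref{eq:noise}. This yields
\begin{equation}\label{eq:missed}
\|z_M\|\le\|z_F\|+2\Delta+24\rho\,.
\end{equation}
Finally, $z_T-\theta_0=(z-\theta_0)_{T\cup M}-z_M$, so that $\|z_T-\theta_0\|\le\|z-\theta_0\|+\|z_M\|$. Combining this with \eqref{eq:onT}, \eqref{eq:F} and \eqref{eq:missed} proves \eqref{eq:step}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

Each record belongs to at most one batch, and the levels $B_r$ do not depend on the data. If a record of batch $r+1$ changes, the law of $\theta^r$ is unaffected. Given $\theta^r$, the vector $\theta^{r+1}$ satisfies \eqref{eq:dp} by Proposition~\ref{pro:privacy}. The later iterates depend on that record only through $\theta^{r+1}$. This proves privacy.

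For the error bound, let
\[
\gamma=C_0\log(2k)\big(\sqrt{ku/m}+\eta^{1-1/q}\big)\,,\qquad\lambda=1-\frac1{2\kappa}\,.
\]
If $\eta\le1$, then $\gamma\le2C_0\log(2k)\sqrt\eta$. Hence \eqref{eq:samplesize}, with $C$ large enough, ensures that
\begin{equation}\label{eq:small}
m\ge\frac{n}{2J}\,,\qquad\eta\le1\,,\qquad K\gamma\le\frac1{4\kappa}\,.
\end{equation}
We show by induction that, with probability at least $1-r\beta/J$,
\begin{equation}\label{eq:induction}
\|\theta^r-\theta_0\|\le R\lambda^r+3\kappa\gamma\sigma\,.
\end{equation}
This is clear for $r=0$. Condition on a value of $\theta^r$ that satisfies \eqref{eq:induction}. The vectors $g(\theta^r;\omega_i)$ of the next batch are then i.i.d. By \eqref{eq:gradmom} and \eqref{eq:small}, their projections on unit vectors have $L^q$ norm at most
\[
\sigma+KR\lambda^r+3K\kappa\gamma\sigma\le a_r\,.
\]
Theorem~\ref{thm:step} therefore applies with $a=a_r$, and fails with probability at most $8p^2e^{-u}=\beta/J$.

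Either $k=p$ or $k-s\ge16\kappa^2s$, so the factor multiplying $\|z-\theta_0\|$ is at most $1+1/(4\kappa)$. Using \eqref{eq:contract}, and then \eqref{eq:induction} and \eqref{eq:small}, we get
\begin{align*}
\|\theta^{r+1}-\theta_0\|&\le\Big(1-\frac3{4\kappa}\Big)\|\theta^r-\theta_0\|+\gamma a_r\\
&\le\Big(1-\frac3{4\kappa}+K\gamma\Big)R\lambda^r+\Big(3\kappa-\frac94+2\Big)\gamma\sigma
\;\le\;R\lambda^{r+1}+3\kappa\gamma\sigma\,.
\end{align*}
This completes the induction. The choice of $J$ gives $R\lambda^J\le\sigma/\sqrt n$. Substituting $k\le18\kappa^2s$ and $m\ge n/(2J)$ in $\gamma$, we obtain \eqref{eq:main}.

Since $\eta\le1$ implies $k\le m$, each of the $J$ steps takes $O(mp)$ operations.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{proof:lower}

Let $G\sim\normal(0,1)$, and set
\[
K_q=\|G\|_{L^{2q}}^2\ge1\,,\qquad\eta=\min\Big\{1,\frac{s}{8n\eps}\Big\}\,,\qquad H=\frac{\sigma\eta^{-1/q}}{3K_q}\,.
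\]
Let $\mu$ lie in the cube $[-s^{-1/2},s^{-1/2}]^s$, viewed as a subset of $\reals^p$ on the first $s$ coordinates. Then $\|\mu\|\le1$. With $X\sim\normal(0,\id_p)$, $\chi\sim{\rm Bernoulli}(\eta)$ and $G$ independent, define
\[
Y=H\chi\,(\<\mu,X\>+G)\,.
\]
Then $\E(Y|X)=\<\theta_0,X\>$, where $\theta_0=H\eta\mu$ is $s$-sparse and has norm at most $\sigma/(3K_q)\le R$. For a unit vector $v$, the Cauchy--Schwarz inequality gives
\[
\|Y\<v,X\>\|_{L^q}\le\sqrt2\,H\eta^{1/q}K_q=\frac{\sqrt2}{3}\sigma\,,\qquad
\|\<\theta_0,X\>\<v,X\>\|_{L^q}\le\frac\sigma3\,.
\]
Hence $W=Y-\<\theta_0,X\>$ satisfies the last condition in \eqref{eq:moments}. The vector $YX$ has mean $\theta_0$ and satisfies \eqref{eq:mean}. A private mean estimator applied to the vectors $Y_iX_i$ is a private function of the records $(X_i,Y_i)$, so it suffices to prove the bound for regression on this family.

Let $\hmu$ be the projection of $\htheta/(H\eta)$ onto the cube. Draw $\mu$ from the density
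\[
\psi(\mu)=\prod_{j=1}^s\sqrt s\,\cos^2(\pi\sqrt s\,\mu_j/2)\,,
\]
which vanishes on the boundary and satisfies $\E\|\nabla\log\psi(\mu)\|^2=\pi^2s^2$. Let $\alpha^2=\E\|\hmu-\mu\|^2$. We will show that $\alpha\ge1/7$. This implies $\sup\E\|\htheta-\theta_0\|^2\ge(H\eta/7)^2$, which is the claim.

The score of record $i$ with respect to $\mu$ is $S_i=\chi_iG_iX_{i,[s]}$. It has mean zero, and $\E\|S_i\|\le\eta\sqrt s$. Let $f(\mu)=\E(\hmu|\mu)$. Since $\hmu$ is bounded, we can differentiate under the integral to get ${\rm div}f(\mu)=\sum_i\E(\<\hmu-\mu,S_i\>|\mu)$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:scorelower}
\sum_{i=1}^n\E\<\hmu-\mu,S_i\>=s-\E\<f(\mu)-\mu,\nabla\log\psi(\mu)\>\ge s(1-\pi\alpha)\,.
\end{equation}

Let $\hmu'$ be the estimator computed after replacing record $i$ by a fresh draw from the same model. Set $A=\<\hmu-\mu,S_i\>$ and $A'=\<\hmu'-\mu,S_i\>$. Both are bounded in absolute value by $2\|S_i\|$. Condition on $\mu$ and on all records. We apply \eqref{eq:dp} to the events $\{A>y\}$, apply it in the opposite direction to the events $\{A<-y\}$, and integrate over $0<y<2\|S_i\|$. After taking expectations, this yields
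\[
\E A\le\E A'+(e^\eps-1)\,\E|A'|+4\delta\,\E\|S_i\|\,.
\]
Given $\mu$, the vector $\hmu'$ is independent of $S_i$ and has the same law as $\hmu$. Therefore $\E A'=0$ and $\E|A'|\le\eta\alpha$. Summing over $i$ and comparing with \eqref{eq:scorelower}, we obtain
\[
s(1-\pi\alpha)\le n\eta\,\big(2\eps\alpha+4\delta\sqrt s\big)\le s\Big(\frac\alpha4+\frac12\Big)\,.
\]
Hence $\alpha\ge1/(2\pi+1/2)>1/7$.

\appendix

\section{Proof of Lemma~\ref{lem:nested}}\label{app:nested}

We use the dyadic decomposition of Rademacher and Menshov. Let $d=\lceil\log_2k\rceil$, and put $O_t=O_k$ for $k<t\le2^d$. By duality, it suffices to bound
\[
\sum_{t\in\cT}w_t\sum_{i\in O_t}h_{i,c_t}=\sum_{i\in O}\ \sum_{t\in\cT:\,i\in O_t}w_th_{i,c_t}
\]
for every unit vector $(w_t)_{t\in\cT}$.

For $0\le l\le d$, let ${\cal D}_l$ be the partition of $[2^d]$ into consecutive intervals of length $2^l$. For an interval $D$, let $x_{i,D}=\sum_{t\in\cT\cap D}w_th_{i,c_t}$. Since the sets $O_t$ are nested, $\{t:i\in O_t\}$ is a final segment of $[2^d]$. It is therefore a disjoint union of intervals, at most one from each ${\cal D}_l$. Using (F5), with independent random signs $\xi_D$, we get
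\[
\Big|\sum_{t\in\cT:\,i\in O_t}w_th_{i,c_t}\Big|
\le\sum_{l=0}^d\Big(\sum_{D\in{\cal D}_l}x_{i,D}^2\Big)^{1/2}
\le\sqrt2\sum_{l=0}^d\E_\xi\big|\<v^{l,\xi},h_i\>\big|\,.
\]
Here $v^{l,\xi}$ has entry $\xi_Dw_t$ at coordinate $c_t$, for $t\in\cT\cap D$ and $D\in{\cal D}_l$, and is zero elsewhere. This vector does not depend on $i$. It belongs to $\cV_k$ because the $c_t$ are distinct. Summing over $i\in O$ gives at most $\sqrt2(d+1)A$.

\section{Standard facts}\label{app:facts}

\begin{description}
\item[(F1) Gaussian mechanism {\cite[Theorem A.1]{DR}}.] Suppose that changing one record moves a vector statistic by at most $\Gamma$ in Euclidean norm. If $\eps'\in(0,1)$ and $c^2>2\log(1.25/\delta')$, then adding independent Gaussian noise of standard deviation $c\,\Gamma/\eps'$ to each entry is $(\eps',\delta')$-private.
\item[(F2) Composition {\cite[Theorem B.1]{DR}}.] An $(\eps_1,\delta_1)$-private mechanism, followed by a mechanism that is $(\eps_2,\delta_2)$-private for each output of the first, is $(\eps_1+\eps_2,\delta_1+\delta_2)$-private.
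\item[(F3) Bernstein's inequality.] The average of $m$ independent centered variables, bounded by $b$ and of variance at most $a^2$, exceeds $a\sqrt{2u/m}+2bu/(3m)$ in absolute value with probability at most $2e^{-u}$.
\item[(F4) Symmetrization and contraction {\cite[Lemma 6.3 and Theorem 4.12]{LT}}.] Let $h_i$ be independent bounded random vectors, $\xi_i$ independent random signs, and $\cV$ a bounded set. If $\varphi$ is $1$-Lipschitz with $\varphi(0)=0$, then for $\lambda>0$,
\[
\E\exp\Big(\lambda\sup_{v\in\cV}\Big|\sum_i\{\varphi(\<v,h_i\>)-\E\varphi(\<v,h_i\>)\}\Big|\Big)\le\E\exp\Big(4\lambda\sup_{v\in\cV}\Big|\sum_i\xi_i\<v,h_i\>\Big|\Big)\,.
\]
\item[(F5) Khintchine's inequality \cite{Sz}.] For real numbers $x_i$ and independent random signs $\xi_i$, we have $(\sum_ix_i^2)^{1/2}\le\sqrt2\,\E|\sum_i\xi_ix_i|$.
\end{description}

\end{document}
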